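\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\dM}{\overline{\dim}_{\mathcal M}}
\newcommand{\dH}{\dim_{\mathcal H}}
\newcommand{\dA}{\dim_{\mathcal A}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Entropy, rotational curvature, and the sharp fractal regular value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eswarathasan, Iosevich and Taylor proved that if $E\subset\R^d$ is Ahlfors-David regular of dimension $\alpha>\frac{d+1}2$ and $\phi$ has non-vanishing rotational curvature, then the level sets of $\phi$ in $E\times E$ have upper Minkowski dimension at most $2\alpha-1$. We remove the restriction on $\alpha$ and determine the best possible bound for level sets in $E\times F$, for all dimensions of $E$ and $F$ and all $d\ge2$. The bound follows from a theorem on arbitrary $C^2$ maps into $\R^m$, which we prove using entropy in place of Fourier integral operators. In the plane the bound is sharp for each individual $\phi$. We also answer a question of Oberlin and Oberlin on unit distances in dimensions $d\ge4$.
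\end{abstract}

\maketitle

\section{Introduction}

A non-empty regular level set of a smooth map into $\R^m$ has codimension $m$. Eswarathasan, Iosevich and Taylor \cite{EIT} asked what remains of this fact when the domain is a product of fractals. For compact sets $E,F\subset\R^d$, $d\ge 2$, and a map $\phi:\R^d\times\R^d\to\R^m$, put
$$S_t^\phi(E,F)=\{(x,y)\in E\times F:\phi(x,y)=t\}.$$
They proved that $\dM S_t^\phi(E,E)\le2\alpha-m$ if the generalized Radon transform associated to $\phi$ gains $s$ derivatives on $L^2$ and $E$ is Ahlfors-David regular of dimension $\alpha>d-s$. In the principal case, $m=1$ and $\phi$ satisfies the rotational curvature condition of Phong and Stein \cite{PS}. The restriction is then $\alpha>\frac{d+1}2$.

This threshold comes from Falconer's work on distance sets \cite{Fal}. A proof of his conjecture has recently appeared \cite{OAI}, but the conjecture concerns the size of the set of distances and does not limit how often one given distance occurs.

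In this paper we find the optimal bound under the Phong-Stein condition for all dimensions of $E$ and $F$. If $E=F$ has dimension $\alpha$ and $d$ is even, the answer is
\begin{equation}\label{diagonal}
\dM S_t^\phi(E,E)\le
\begin{cases}
2\alpha, & 0<\alpha\le\frac d2-1,\\
\frac{3\alpha}2+\frac{d-2}4, & \frac d2-1\le\alpha\le\frac d2,\\
\alpha+\frac{d-1}2, & \frac d2\le\alpha\le\frac{d+1}2,\\
2\alpha-1, & \frac{d+1}2\le\alpha\le d.
\end{cases}
\end{equation}
If $d$ is odd, the second line is absent and the first and third lines meet at $\alpha=\frac{d-1}2$.

Let us describe what was known. Below the threshold, the Fourier method gives the bound $\alpha+\frac{d-1}2$; see Oberlin and Oberlin \cite{OO} and Ou and Taylor \cite{OT}. For points and lines in the plane, Fu and Ren \cite{FR} found the sharp discretized incidence exponent for every pair of dimensions, and Yi \cite{Yi} has a curvilinear variant. Our upper bound should therefore be regarded as essentially known when $d=2$. For points and hyperplanes in $\R^d$, Pham, Shen and Tri \cite{PST} obtained a sharp estimate when both dimensions exceed $\frac{d+1}2$, and a non-trivial one when one of them exceeds $d-2$. The hyperplane Furstenberg problem was recently solved by Cs\"ornyei and Stull \cite{CS} and Nie \cite{Nie}. Their estimates require the points on each individual hyperplane to be non-concentrated, and no such information is available here.

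To our knowledge, the second line of (\ref{diagonal}) is new for every even $d\ge4$, and the sharp bound for two different dimensions is new for every $d\ge3$, even for hyperplanes. For example, if $d=4$ and $\alpha=\frac32$, the Fourier method gives only the trivial bound $3$, and the truth is $\frac{11}4$.

\subsection{The curvature form}

Throughout, $\phi$ is of class $C^2$. Our arguments use it only through the $\R^m$-valued bilinear form
$$\omega_{x,y}(p,q)=\sum_{i,j=1}^d\frac{\partial^2\phi}{\partial x_i\partial y_j}(x,y)\,p_iq_j .$$

\begin{definition}
Suppose that $S=S_t^\phi(E,F)$ is non-empty, and let $k\in\{1,\dots,m\}$. A pair of integers $(i,j)$ is \emph{$k$-degenerate} if, at some point $(x,y)\in S$, there are subspaces $A\subset\ker d_x\phi$ and $B\subset\ker d_y\phi$ of dimensions $i$ and $j$ such that $\omega_{x,y}(A\times B)$ spans a space of dimension less than $k$. We write $\K_k(\alpha,\beta)\subset\R^2$ for the convex hull of the points $(\min(\alpha,i),\min(\beta,j))$, where $(i,j)$ is $k$-degenerate.
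\end{definition}

The pair $(0,0)$ is always $k$-degenerate.

\subsection{Main results}

A set is \emph{upper $\alpha$-regular} if, for all $0<r\le R$, its intersection with any ball of radius $R$ can be covered by $O((R/r)^\alpha)$ balls of radius $r$. The infimum of such $\alpha$ is the Assouad dimension $\dA$. Ahlfors-David regular sets of dimension $\alpha$ are upper $\alpha$-regular.

\begin{theorem}\label{main}
Let $\phi:\R^d\times\R^d\to\R^m$ be $C^2$, let $E,F\subset\R^d$ be compact, and suppose that $S=S_t^\phi(E,F)$ is non-empty. Let $k\in\{1,\dots,m\}$.

\textup{(a)} If $E$ is upper $\alpha$-regular and $F$ is upper $\beta$-regular, then
$$\dM S\le\max\Big\{\alpha+\beta-k,\ \max_{(u,v)\in\K_k(\alpha,\beta)}\min(\beta+u,\alpha+v)\Big\}.$$

\textup{(b)} If we assume only that $E$ and $F$ have packing dimensions at most $\alpha$ and $\beta$, then $\dH S$ satisfies the same bound with $\K_k(d,d)$ in place of $\K_k(\alpha,\beta)$.
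\end{theorem}

\begin{definition}
A real-valued $\phi$ satisfies the \emph{Phong-Stein condition} at a point if
$$\det\begin{pmatrix}0&\nabla_y\phi\\ (\nabla_x\phi)^T&\big(\partial^2\phi/\partial x_i\partial y_j\big)\end{pmatrix}\neq0$$
there. Equivalently, $d_x\phi$ and $d_y\phi$ are non-zero and $\omega$ is non-degenerate on $\ker d_x\phi\times\ker d_y\phi$.
\end{definition}

To make Theorem \ref{main} explicit, let $\ell_\alpha:[0,\infty)\to\R$ equal $\min(\alpha,i)$ at each integer $i$ and be linear between consecutive integers. For an integer $n\ge0$ put
\begin{equation}\label{Gamma}
\Gamma_n(\alpha,\beta)=\max_{0\le\tau\le n}\min\{\beta+\ell_\alpha(\tau),\ \alpha+\ell_\beta(n-\tau)\},
\end{equation}
and let
$$D_d(\alpha,\beta)=\max\{\alpha+\beta-1,\ \Gamma_{d-1}(\alpha,\beta)\}.$$

\begin{corollary}\label{phongstein}
Let $m=1$ and suppose that the Phong-Stein condition holds on $S$. If $E$ is upper $\alpha$-regular and $F$ is upper $\beta$-regular, then
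$$\dM S\le D_d(\alpha,\beta).$$
For arbitrary compact sets of packing dimensions $\alpha$ and $\beta$, we have $\dH S\le\max\{\alpha+\beta-1,\frac{\alpha+\beta+d-1}2\}$.
\end{corollary}

\begin{remark}
Since $\ell_\alpha$ is concave, $\Gamma_{d-1}(\alpha,\alpha)=\alpha+\ell_\alpha(\frac{d-1}2)$, which gives (\ref{diagonal}). For general $\alpha,\beta\in(0,d]$, write $\alpha=\lceil\alpha\rceil-1+a$ and $\beta=\lceil\beta\rceil-1+b$, and suppose by symmetry that $b\le a$. Evaluating (\ref{Gamma}), one finds
$$\alpha+\beta-D_d(\alpha,\beta)=
\begin{cases}
0,&\lceil\alpha\rceil+\lceil\beta\rceil\le d-1,\\
\frac{ab}{a+b},&\lceil\alpha\rceil+\lceil\beta\rceil=d,\\
\frac{a(1+b)}{1+a},&\lceil\alpha\rceil+\lceil\beta\rceil=d+1,\ \beta>1,\\
a,&\lceil\alpha\rceil+\lceil\beta\rceil=d+1,\ \beta\le1,\\
\min\{1,\frac{1+a+b}2\},&\lceil\alpha\rceil+\lceil\beta\rceil=d+2,\\
1,&\lceil\alpha\rceil+\lceil\beta\rceil\ge d+3.
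\end{cases}$$
For $d=2$ these are the exponents of \cite{FR}.
\end{remark}

Here are two consequences in higher codimension.

\begin{corollary}\label{higher}
Let $E$ be upper $\alpha$-regular and $F$ upper $\beta$-regular.

\textup{(a)} Suppose that on $S$ the maps $d_x\phi$ and $d_y\phi$ have rank $m$, and that $\xi\cdot\omega$ has rank at least $r$ on $\ker d_x\phi\times\ker d_y\phi$ for every non-zero $\xi\in\R^m$. Then
$$\dM S\le\max\{\alpha+\beta-m,\ \Gamma_{2(d-m)-r}(\alpha,\beta)\}.$$

\textup{(b)} Suppose that $m=d-1$ and $\phi_l(x,y)=x_{l+1}-y_{l+1}-\gamma_l(x_1-y_1)$, where $(\gamma_1'',\dots,\gamma_{d-1}'')$ never vanishes. Then $\dM S\le D_2(\alpha,\beta)$.
\end{corollary}

\begin{remark}
Theorem \ref{main} sees only second derivatives. It does not contain the cases of \cite{EIT} in which the smoothing comes from higher order conditions, such as torsion.
\end{remark}

The idea of the proof is the following. If $S$ is too large, then at some scale $\delta$ the values of $\phi$ concentrate near $t$. Near a typical point of $S$, and at most scales, $E$ then looks like a product in the coordinates defined by $\phi(\cdot,y)$. Moving $y$ shears these coordinates by $\omega$. A measure which is a product both before and after a shear has a translation symmetry, and $k$ independent symmetries are incompatible with concentration.

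Deducing invariance from two product structures is the idea behind the high entropy method of Einsiedler and Katok \cite{EK}. The passage from small scales to dimension follows the local entropy averages of Hochman and Shmerkin \cite{HS}. Related rigidity phenomena for projections of regular sets were found by Orponen \cite{Orp} and Wu \cite{Wu}.

\subsection{Applications to the continuous unit distance problem}

Let $g_d(\alpha)$ be the supremum of
$$\dM\{(x,y)\in E\times E:|x-y|=1\}$$
over compact upper $\alpha$-regular sets $E\subset\R^d$. This problem is due to Oberlin and Oberlin \cite{OO}. They define $g_d$ using Hausdorff dimension, so our upper bounds apply to their function as well. They showed that $g_d(\alpha)=2\alpha$ for $\alpha\le\lfloor\frac d2\rfloor-1$. They left open whether the trivial bound $2\alpha$ can be improved when $d\ge4$ and $\lfloor\frac d2\rfloor-1<\alpha<\frac{d-1}2$. It always can.

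\begin{theorem}\label{unit}
\textup{(a)} We have $g_d(\alpha)\le D_d(\alpha,\alpha)$, with equality if $d=2$.

\textup{(b)} We have $g_d(\alpha)<2\alpha$ whenever $\alpha>\lfloor\frac d2\rfloor-1$.

\textup{(c)} If $1<\alpha<2$, then $g_3(\alpha)\ge\frac{5\alpha}4+\frac12>2\alpha-1$.
\end{theorem}

In particular $g_2(\alpha)=\frac{3\alpha}2$ for $\alpha\le1$. The upper bound in \cite{OO} is $\min\{\frac{5\alpha}3,\frac{\alpha(2+\alpha)}{1+\alpha}\}$, and the examples there give the exponent $\frac{3\alpha}2$ for approximate unit distances. Parts (a) and (c) show that the threshold $\frac{d+1}2$ of \cite{EIT} is sharp for the Euclidean distance when $d=2,3$. We do not determine $g_d$ in the whole range for $d\ge3$, and we do not know whether the Euclidean threshold can be lowered for $d\ge4$.

\subsection{Sharpness of results}

The Minkowski dimension bound in Corollary \ref{phongstein} cannot be improved for any $d$, $\alpha$ and $\beta$.

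\begin{theorem}\label{sharp}
Suppose that one of the following holds:

\textup{(i)} $d=2$, and $\phi$ is any $C^2$ function satisfying the Phong-Stein condition at some point of $\{\phi=t\}$;

\textup{(ii)} $d\ge2$, $\phi(x,y)=x_d+y_d-\sum_{l<d}x_ly_l$, and $t=0$.

\noindent Then for all $\alpha,\beta\in(0,d]$ and $\epsilon>0$ there are compact Ahlfors-David regular sets $E,F$ of dimensions $\alpha,\beta$ such that
$$\dM S_t^\phi(E,F)\ge D_d(\alpha,\beta)-\epsilon.$$
If $\alpha=\beta$, one can take $E=F$.
\end{theorem}

Separate changes of variables in $x$ and in $y$ turn (ii), locally, into $x\cdot y=1$ or into the paraboloid relation used in \cite{EIT}. The examples in \cite{EIT} give the exponent $\frac{2d\alpha}{d+1}$, which is smaller than $D_d(\alpha,\alpha)$ for all $0<\alpha<\frac{d+1}2$.

\subsection{Organization}

Section \ref{mainsection} contains the proof of Theorem \ref{main}. The corollaries and the upper bounds for unit distances are deduced in Section \ref{corollarysection}. All the examples are in Section \ref{finalsection}.

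\section{Proof of the main result}\label{mainsection}

Logarithms are to base $2$, and $H$ and $I$ denote Shannon entropy and mutual information. Besides their elementary properties we use Pinsker's inequality \cite{CT}: the squared $\ell^1$ distance between the joint law of two random variables and the product of their laws is at most a constant times their mutual information. We write $[x]_a$ for the dyadic cube of side $2^{-a}$ containing $x$.

We may take $t=0$. After multiplying $\phi$ by a small constant, we may also assume that it oscillates by at most $r/2$ on the part of $E\times F$ in any dyadic cube of side $r$. Given finite sets $P\subset E$ and $Q\subset F$, put
$$G(r)=\{(x,y)\in P\times Q:|\phi(x,y)|\le r\}.$$
Both parts of Theorem \ref{main} reduce to the following statement.

\begin{proposition}\label{key}
Let $E$ be upper $\alpha$-regular and $F$ upper $\beta$-regular. Fix $0\le\gamma<k$, $C_0\ge1$ and $\epsilon>0$. Let $N$ be sufficiently large and put $\delta=2^{-N}$. Suppose that $P\subset E$ and $Q\subset F$ are finite sets for which $G(\delta)$ is non-empty and
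\begin{equation}\label{doubling}
\#G(2^l\delta)\le C_02^{\gamma l}\,\#G(\delta),\qquad 0\le l<N.
\end{equation}
Let $(X,Y)$ be uniformly distributed on $G(\delta)$. Then there is $(u,v)\in\K_k(\alpha,\beta)$ such that
$$H([X]_N\mid Y)\le(u+\epsilon)N,\qquad H([Y]_N\mid X)\le(v+\epsilon)N.$$
\end{proposition}

\subsection{Reduction to Proposition \ref{key}}

Let $E_N\subset E$ consist of one point from each dyadic cube of side $2^{-N}$ that meets $E$, and define $F_N$ in the same way.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Suppose that $\alpha+\beta-k<T<\dM S$. Let $n_N$ be the number of pairs in $E_N\times F_N$ with $|\phi|\le2^{-N}$. Every dyadic cube of side $2^{-N}$ that meets $S$ contains such a pair, so the sequence $2^{-TN}n_N$ is unbounded. Choose a large $N$ at which it exceeds $1$ and all its earlier terms, and take $P=E_N$, $Q=F_N$.

Let $0\le l<N$ and $M=N-l-1$. Each pair in $G(2^l\delta)$ shares a dyadic cube of side $2^{-M}$ with one of the pairs counted by $n_M$. By upper regularity and the choice of $N$,
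$$\#G(2^l\delta)\lesssim2^{(\alpha+\beta)l}n_M\lesssim2^{(\alpha+\beta-T)l}n_N.$$
This is (\ref{doubling}) with $\gamma=\alpha+\beta-T\in(0,k)$. Since $[X]_N$ determines $X$, Proposition \ref{key} gives
$$TN\le H(X,Y)=H(Y)+H([X]_N\mid Y)\le(\beta+u+\epsilon)N+O(1).$$
In the same way $TN\le(\alpha+v+\epsilon)N+O(1)$. Now let $N\to\infty$, $\epsilon\to0$ and $T\to\dM S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
After increasing $\alpha$ and $\beta$ slightly and writing $E$ and $F$ as countable unions of compact sets, we may assume that $\#E_N\lesssim2^{\alpha N}$ and $\#F_N\lesssim2^{\beta N}$. Suppose that $\max(0,\alpha+\beta-k)<T<\dH S$. By Frostman's lemma, $S$ carries a probability measure $\pi$ which gives mass $O(r^T)$ to every cube of side $r$.

Let $M$ be large. Call $P\subset E_M$ \emph{uniform} if, for each $N\le M$, the dyadic cubes of side $2^{-N}$ that meet $P$ contain the same number of its points up to a factor $2^{O(\sqrt M)}$. Every subset of $E_M$ has a uniform subset of relative size $2^{-o(M)}$. To find it, go through the generations divisible by $\lfloor\sqrt M\rfloor$ from fine to coarse. At each of them keep only the cubes whose number of points lies in one dyadic range, losing a factor $O(M)$. Repeating this, we partition $E_M$, and likewise $F_M$, into $2^{o(M)}$ uniform sets. Hence there are uniform sets $P$ and $Q$ such that the cubes of side $2^{-M}$ meeting $P\times Q$ have total $\pi$-measure at least $2^{-o(M)}$.

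Let $p_N$ and $q_N$ be the numbers of cubes of side $2^{-N}$ that meet $P$ and $Q$, and put $\kappa_N=\#G(2^{-N})/(\#P\,\#Q)$. At least $2^{TN-o(M)}$ cubes of side $2^{-N}$ meet both $S$ and $P\times Q$. All pairs of $P\times Q$ in these cubes belong to $G(2^{-N})$, so
\begin{equation}\label{kappa}
\kappa_N\ge\frac{2^{TN-o(M)}}{p_Nq_N},\qquad0\le N\le M.
\end{equation}
Fix $\gamma\in(\alpha+\beta-T,k)$ and choose $N\le M$ to maximize $2^{\gamma N}\kappa_N$. Then (\ref{doubling}) holds with $C_0=1$. Moreover $2^{\gamma N}\ge2^{\gamma M}\kappa_M$, so $N\gtrsim M$ by (\ref{kappa}).

Every subset of $\R^d$ is upper $d$-regular. Proposition \ref{key} therefore gives $(u,v)\in\K_k(d,d)$, and
\begin{align*}
\log\#G(2^{-N})&=H(Y)+H([X]_N\mid Y)+H(X\mid[X]_N,Y)\\
&\le\log\#Q+(u+\epsilon)N+\log(\#P/p_N)+o(M).
\end{align*}
Comparing with (\ref{kappa}), we get $T\le\beta+u+\epsilon+o(1)$. By symmetry $T\le\alpha+v+\epsilon+o(1)$, and the result follows.
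\end{proof}

\subsection{Most pairs are good at most scales}

We now start the proof of Proposition \ref{key}. Fix $\gamma'\in(\gamma,k)$ and a large constant $\Lambda$, and put $J=\lfloor\log\log N\rfloor$. For a dyadic cube $R$ and $y\in Q$, let
$$P_l(R,y)=\{x\in P\cap R:|\phi(x,y)|\le2^l\delta\}.$$
We call $(x,y)\in G(\delta)$ \emph{$a$-good} if $\sqrt N\le a\le N-\sqrt N$ and the following two conditions hold for $R=[x]_a$.

\begin{itemize}
\item[(G1)] $\#P_l(R,y)\le\Lambda2^{\gamma'l}\,\#P_0(R,y)$ for $0\le l\le J$.
\item[(G2)] If $\xi$ is uniformly distributed on $P_J(R,y)$, then the joint law of $[\xi]_{a+J}$ and $[\phi(\xi,y)/\delta]_J$ is within $\ell^1$ distance $2^{-(m+1)J}$ of the product of its marginals.
\end{itemize}

\begin{lemma}\label{good}
Let $\eta_a$ be the probability that $(X,Y)$ is not $a$-good. Then $\sum_{a=0}^N\eta_a\lesssim N/\Lambda+o(N)$, with an implied constant independent of $\Lambda$.
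\end{lemma}

\begin{proof}
Only $O(\sqrt N)$ values of $a$ are excluded outright. Fix $a$ and $l$, and sum $\#P_0(R,y)$ over those $(R,y)$ for which (G1) fails at $l$. The sum is at most
$$\Lambda^{-1}2^{-\gamma'l}\,\#G(2^l\delta)\le C_0\Lambda^{-1}2^{-(\gamma'-\gamma)l}\,\#G(\delta).$$
Summing over $l$, we see that (G1) fails with probability $O(1/\Lambda)$.

For (G2), let $(X',Y')$ be uniformly distributed on $G(2^J\delta)$ and put $Z=[\phi(X',Y')/\delta]_J$. This variable takes $O(2^{2mJ})$ values. Thus $e_a=H(Z\mid[X']_a,Y')$ is a non-increasing sequence with $0\le e_a\lesssim J$, and
$$\sum_{a\ge0}I\big(Z;[X']_{a+J}\mid[X']_a,Y'\big)=\sum_{a\ge0}(e_a-e_{a+J})\lesssim J^2.$$
Given $[X']_a=R$ and $Y'=y$, the point $X'$ is uniformly distributed on $P_J(R,y)$. By Pinsker's inequality, the probabilities that (G2) fails for $([X']_a,Y')$ add up, over all $a$, to $O(J^22^{2(m+1)J})$. By (\ref{doubling}), the law of $(X,Y)$ is at most $C_02^{mJ}$ times the law of $(X',Y')$. So (G2) contributes $O(J^22^{(3m+2)J})=o(N)$ to $\sum_a\eta_a$.
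\end{proof}

\subsection{The structure near a good pair}

Fix a large integer $L$ and write $b=N-a$. For $(x,y)\in G(\delta)$, let $u_a(x,y)$ be the entropy of $[\xi]_{a+L}$, where $\xi$ is uniformly distributed on $P_0([x]_a,y)$. If $(x,y)$ is $a$-good, let
$$v_a(x,y)=\log\#\big\{[y']_{b+L}:\ y'\in[y]_b\text{ and }(x,y')\text{ is $a$-good}\big\}.$$

\begin{lemma}\label{structure}
There is a constant $C$, independent of $L$ and $\Lambda$, with the following property. If $N$ is sufficiently large, then for every $a$ and every $a$-good pair $(x,y)$ there is a $k$-degenerate pair $(i,j)$ such that
$$u_a(x,y)\le L\min(\alpha,i)+C,\qquad v_a(x,y)\le L\min(\beta,j)+C.$$
\end{lemma}

\begin{proof}
Upper regularity gives $u_a\le\alpha L+C$ and $v_a\le\beta L+C$. It remains to find a $k$-degenerate pair with $u_a\le iL+C$ and $v_a\le jL+C$. Suppose that this is impossible along a sequence $N\to\infty$, where $P,Q,a,x,y$ all depend on $N$. We pass to subsequences freely. In particular we assume that $(x,y)$ converges to a point of $S$, and we evaluate $\omega$, $d_x\phi$ and $d_y\phi$ at that point.

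\emph{Step 1: product measures in the limit.} Put $R=[x]_a$. Whenever $(x,y')$ is $a$-good, define a measure $\sigma_{y'}$ on $[-1,1]^d\times\R^m$ by
$$\int\psi(p,z)\,d\sigma_{y'}=\frac1{\#P_0(R,y')}\sum_{x'\in P_J(R,y')}\psi\Big(2^a(x'-x),\frac{\phi(x',y')}\delta\Big).$$
It gives mass $1$ to $\{|z|\le1\}$. By (G1) it gives mass at most $\Lambda2^{\gamma'l}$ to $\{|z|\le2^l\}$, and its total mass is at most $\Lambda2^{mJ}$. Compare $\sigma_{y'}$ with the product of its normalized $p$-marginal and its $z$-marginal. By (G2), the masses that these two measures give to the cells of a grid of mesh $2^{-J}$ differ by at most $\Lambda2^{-J}$ in $\ell^1$. Since $J\to\infty$, every sequence of measures $\sigma_{y'}$ has a subsequence converging vaguely to a product measure.

In particular we may assume that $\sigma_y\to\mu\times\nu$, where $\mu$ is a probability measure on $[-1,1]^d$ and
\begin{equation}\label{growth}
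\nu\{|z|\le1\}\ge1,\qquad\nu\{|z|<2^l\}\le\Lambda2^{\gamma'l}\quad(l\ge0).
\end{equation}
We may also assume that the sets
$$\mathcal B_N=\{2^b(y'-y):\ y'\in[y]_b\text{ and }(x,y')\text{ is $a$-good}\},$$
which contain $0$, converge in the Hausdorff metric to a compact set $\mathcal B$.

Let $A$ be the linear span of $\supp\mu-\supp\mu$, and let $B$ be the linear span of $\mathcal B$. The points $x'$ and $y'$ in the definitions of $\sigma_y$ and $\mathcal B_N$ satisfy
$$2^a|\phi(x',y)-\phi(x,y)|\le2^{J+1-b},\qquad2^b|\phi(x,y')-\phi(x,y)|\le2^{1-a}.$$
Both bounds tend to zero, so $A\subset\ker d_x\phi$ and $B\subset\ker d_y\phi$.

\emph{Step 2: shearing.} Let $q\in\mathcal B$, and choose $y'$ with $2^b(y'-y)\in\mathcal B_N$ tending to $q$. We may assume that the bounded sequence $(\phi(x,y')-\phi(x,y))/\delta$ tends to some $h_0\in\R^m$. Since $\phi$ is $C^2$ and $2^{-a}2^{-b}=\delta$, we have
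$$\frac{\phi(x',y')}\delta=\frac{\phi(x',y)}\delta+h_0+\omega\big(2^a(x'-x),q\big)+o(1)$$
uniformly in $x'\in R$. Hence, for a fixed $l$, $P_0(R,y')\subset P_l(R,y)$ and $P_0(R,y)\subset P_l(R,y')$. By (G1), the ratio of the normalizing factors of $\sigma_y$ and $\sigma_{y'}$ is bounded above and below. Along a subsequence, $\sigma_{y'}$ therefore converges to a positive multiple of the image of $\mu\times\nu$ under the shear
$$(p,z)\mapsto(p,\,z+h_0+\omega(p,q)).$$
By Step 1, this image is again a product, say $\mu'\times\nu'$.

For $\psi\in C_c(\R^m)$ put $f_\psi(p)=\int\psi(z+h_0+\omega(p,q))\,d\nu(z)$. This function is continuous, and $f_\psi\,d\mu=\nu'(\psi)\,d\mu'$. Take $\psi_0\ge0$ equal to $1$ on a large ball, so that $f_{\psi_0}\ge1$ on $[-1,1]^d$. Then $\nu'(\psi_0)>0$, and
$$f_\psi(p)=\frac{f_{\psi_0}(p)}{\nu'(\psi_0)}\,\nu'(\psi)\qquad\text{for all }\psi\text{ and all }p\in\supp\mu.$$
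In other words, the translates of $\nu$ by the vectors $\omega(p,q)$, $p\in\supp\mu$, are positive multiples of one another. Thus $\omega(p-p',q)$ belongs to the group
$$W=\{h\in\R^m:\ \nu(\,\cdot+h)=c(h)\nu\text{ for some }c(h)>0\}$$
for all $p,p'\in\supp\mu$ and $q\in\mathcal B$. It follows that $\omega(A\times B)$ lies in the span of $W$.

\emph{Step 3: $W$ spans fewer than $k$ dimensions.} Suppose that $h_1,\dots,h_k\in W$ are linearly independent. Changing signs if necessary, we may assume that $c(h_1),\dots,c(h_k)\ge1$. Consider the closed unit balls centered at $n_1h_1+\dots+n_kh_k$, for integers $0\le n_1,\dots,n_k<K$. Each has $\nu$-measure at least $1$. They have bounded overlap and lie within $O(K)$ of the origin. By (\ref{growth}), $K^k\lesssim K^{\gamma'}$ for all $K$, which is false. Hence $(i,j)=(\dim A,\dim B)$ is $k$-degenerate.

\emph{Step 4: counting cubes.} Let $\xi$ be uniformly distributed on $P_0(R,y)$. The law of $2^a(\xi-x)$ is the $p$-marginal of the restriction of $\sigma_y$ to $\{|z|\le1\}$. With probability $1-o(1)$, this point is therefore within $2^{-L}$ of $\supp\mu$, which lies in a translate of $A$. So $[\xi]_{a+L}$ belongs to a family of $O_d(2^{iL})$ cubes with probability $1-o(1)$. It takes at most $2^{dL}$ values in all, and hence $u_a(x,y)\le iL+O_d(1)$ for large $N$. Similarly, $\mathcal B_N$ eventually lies within $2^{-L}$ of $B$, so $v_a(x,y)\le jL+O_d(1)$. This is the desired contradiction.
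\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $(i_a,j_a)$ be the pair given by Lemma \ref{structure} when $(X,Y)$ is $a$-good, and let it be $(0,0)$ otherwise. With $b=N-a$, we have
\begin{align*}
H([X]_{a+L}\mid[X]_a,Y)&\le L\,\mathbb E\min(\alpha,i_a)+C+dL\eta_a,\\
H([Y]_{b+L}\mid[Y]_b,X)&\le L\,\mathbb E\min(\beta,j_a)+C+dL\eta_a+1.
\end{align*}
The first inequality holds because its left side is $\mathbb E\,u_a(X,Y)$. For the second, reveal whether $(X,Y)$ is $a$-good, at the cost of one bit. Given $X$ and $[Y]_b$, the cube $[Y]_{b+L}$ then takes at most $2^{v_a(X,Y)}$ values in the good case and at most $2^{dL}$ values otherwise.

Let $(u,v)$ be the average of $\mathbb E\,(\min(\alpha,i_a),\min(\beta,j_a))$ over $0\le a\le N$. This point belongs to $\K_k(\alpha,\beta)$. The sum over $a$ of the left sides of the first inequality telescopes, and is at least $L\,H([X]_N\mid Y)-O(L^2)$. By Lemma \ref{good},
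$$H([X]_N\mid Y)\le\big(u+O(1/L)+O(1/\Lambda)+o(1)\big)N.$$
The same argument bounds $H([Y]_N\mid X)$, with $v$ in place of $u$. It remains to take $L$ and $\Lambda$ large, and then $N$ large.
\end{proof}

\section{Proofs of the corollaries}\label{corollarysection}

Suppose that $i+j\le n$ for every $k$-degenerate pair. Each point of $\K_k(\alpha,\beta)$ has the form $(u,v)=\mathbb E\,(\ell_\alpha(i),\ell_\beta(j))$ for some random $k$-degenerate pair. Put $\tau=\mathbb E\,i$. Since $\ell_\alpha$ and $\ell_\beta$ are concave and non-decreasing, $u\le\ell_\alpha(\tau)$ and $v\le\ell_\beta(n-\tau)$. Also, $u+v\le n$ on $\K_k(d,d)$. The two parts of Theorem \ref{main} thus give, respectively,
\begin{equation}\label{simple}
\dM S\le\max\{\alpha+\beta-k,\Gamma_n(\alpha,\beta)\},\qquad
\dH S\le\max\Big\{\alpha+\beta-k,\frac{\alpha+\beta+n}2\Big\}.
\end{equation}

For Corollary \ref{higher}(a), take $k=m$. If $\omega(A\times B)$ does not span $\R^m$, then $\xi\cdot\omega$ vanishes on $A\times B$ for some $\xi\ne0$. Hence $r\le(d-m-i)+(d-m-j)$, and (\ref{simple}) applies with $n=2(d-m)-r$. Corollary \ref{phongstein} is the case $m=1$, $r=n=d-1$.

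For Corollary \ref{higher}(b), take $k=1$. Both kernels are the line spanned by $(1,\gamma_1',\dots,\gamma_{d-1}')$, and $\omega(p,q)=p_1q_1(\gamma_1'',\dots,\gamma_{d-1}'')$ does not vanish on it. So (\ref{simple}) applies with $n=1$.

\begin{proof}[Proof of Theorem \ref{unit}(a) and (b)]
The function $|x-y|^2$ satisfies the Phong-Stein condition on its level set at $t=1$. Part (a) therefore follows from Corollary \ref{phongstein} and Theorem \ref{sharp}. For even $d$, part (b) follows from (\ref{diagonal}).

For odd $d$ we use a double counting argument of the kind used in \cite{OO}. Write $d=2n+1$ and $\alpha=n-1+\theta$ with $\theta>0$. Let $\delta=2^{-N}$, and let $\mu$ be $\delta^\alpha$ times the counting measure on $E_N$. Then $\mu(B(x,r))\lesssim r^\alpha$ for $r\ge\delta$.

For $\delta\le r\le1$, the points within $O(r)$ of both a unit sphere and an affine $n$-plane lie within $O(\sqrt r)$ of an $(n-1)$-dimensional sphere of radius between $0$ and $1$. They can be covered by $O(r^{-(n-1)/2})$ balls of radius $\sqrt r$, so their $\mu$-measure is
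\begin{equation}\label{section}
O(r^{\theta/2}).
\end{equation}
For $r>1$ this bound is trivial.

Call $x$ and $y$ neighbors if $\big||x-y|-1\big|\le2\sqrt d\,\delta$, and let $\kappa$ be the $\mu\times\mu$-measure of the set of pairs of neighbors. We claim that $\kappa\lesssim\delta^{\theta/(2d+6)}$. Put $r=(c\kappa)^{2/\theta}$ for a small constant $c$. If $r<\delta$ the claim is immediate, so assume that $r\ge\delta$.

The points $x$ whose neighbors have measure $\gtrsim\kappa$ form a set of measure $\gtrsim\kappa$. For such an $x$, choose neighbors $y_0,\dots,y_{n+1}$ in turn, each at distance at least $r$ from the affine span of its predecessors. By (\ref{section}), the admissible choices at each step have measure $\gtrsim\kappa$. The resulting tuples $(x,y_0,\dots,y_{n+1})$ thus have measure $\gtrsim\kappa^{n+3}$.

On the other hand, $y_0,\dots,y_{n+1}$ determine each $x\cdot(y_l-y_0)$ up to $O(\delta)$. This places $x$ within $O(\delta r^{-n-1})$ of a plane of dimension $d-n-1=n$. The point $x$ is also within $O(\delta)$ of the unit sphere centered at $y_0$. Using (\ref{section}) again,
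$$\kappa^{n+3}\lesssim(\delta r^{-n-1})^{\theta/2}\lesssim\delta^{\theta/2}\kappa^{-n-1}.$$
This proves the claim, and so $g_d(\alpha)\le2\alpha-\frac\theta{2d+6}$.
\end{proof}

\section{Sharpness of results}\label{finalsection}

Our examples are unions of small pieces in which every $x$ is almost incident to every $y$. This is the mechanism of the examples in \cite{Mat,OO,FR}; see also \cite{OY}. Here the incidences must in addition be exact, and the sets must be regular at all scales. We start with three observations.

\emph{Enlargement.} A compact set $E$ with $\dA E<\alpha\le d$ is contained in a compact Ahlfors-David regular set of dimension $\alpha$. Indeed, for large $L$ each dyadic cube has at most $2^{\alpha L-1}$ descendants, $L$ generations down, that meet $E$. Start with the unit cubes that meet $E$. At the $n$th step, retain exactly $2^{\lfloor\alpha Ln\rfloor-\lfloor\alpha L(n-1)\rfloor}$ such descendants of each retained cube, including all those that meet $E$. The natural measure on the limit set is Ahlfors-David regular of dimension $\alpha$. So it suffices to control Assouad dimensions. If $\alpha=\beta$, we enlarge $E\cup F$ to obtain a single set.

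\emph{Assembly.} Let $E^{(n)}$ be compact sets which are upper $\alpha$-regular with a uniform constant, and suppose that all points of $E^{(n)}$ are at distance $\sim2^{-n}$ from a point $x_0$. Then $\{x_0\}\cup\bigcup_nE^{(n)}$ is compact and has Assouad dimension at most $\alpha$. Indeed, a ball of radius $R$ meets only $O(1+\log(R/r))$ of the sets $E^{(n)}$ with $2^{-n}\ge r$, and the others lie within $O(r)$ of $x_0$.

\emph{Digits.} Fix $\rho<1$ close to $1$, and let $N$ be large. For $0\le e\le1$, \emph{positions of density $e$ on $(\lambda_1,\lambda_2]$} will mean a set of integers in $(\lambda_1N,\lambda_2N]$ with $\rho e\ell+O(1)$ elements in each subinterval of length $\ell$. We use numbers whose binary digits vanish outside prescribed positions. Since $\rho<1$, runs of consecutive positions have bounded length. Hence two such numbers that first differ at position $n$ are at distance $\sim2^{-n}$. Implied constants below may depend on $\rho,\alpha,\beta$ and $\phi$, but not on $N$ or on the small parameter $c$.

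\subsection{Proof of Theorem \ref{sharp}}

The main work is in the plane.

\begin{lemma}\label{planar}
In case \textup{(i)} of Theorem \ref{sharp}, for all $\alpha,\beta\in[0,2]$ there are compact sets $E,F\subset\R^2$ such that $\dA E\le\rho\alpha$, $\dA F\le\rho\beta$ and $\dM S_t^\phi(E,F)\ge\rho\,\Gamma_1(\alpha,\beta)$.
\end{lemma}

\begin{proof}
We may assume that $\alpha\ge\beta$ and $\alpha>0$. We may also assume that $\alpha\le1+\beta$, since $\Gamma_1(\alpha,\beta)=1+\beta$ for all $\alpha\ge1+\beta$. Put
$$\bar\alpha=\min(\alpha,1),\quad\bar\beta=\min(\beta,1),\quad\theta=\alpha-\bar\alpha,\quad\eta=\beta-\bar\beta,\quad
\lambda=\frac{\beta-\theta}{\bar\alpha+\bar\beta},\quad s=\frac{\bar\alpha}{\bar\alpha+\bar\beta}.$$
Then $\eta\le\theta\le\beta$ and $s\le1-\lambda$. The two terms in (\ref{Gamma}) agree at $\tau=1-\lambda$, so $\Gamma_1(\alpha,\beta)=\alpha+\lambda\bar\beta$.

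\emph{The parameters.} We define three numbers $p,q,\zeta$ from five families of free bits. The table gives the densities of the positions controlled by each family.
$$\begin{array}{c|c|c|c}
\text{family}&p&q&\zeta\\ \hline
1&\bar\alpha\text{ on }(0,\lambda]&\beta-\theta\text{ on }(0,s]&\\
2&&&\theta\text{ on }(0,s],\ \ \eta\text{ on }(s,1]\\
3&&\bar\beta\text{ on }(s,1-\lambda]&\theta-\eta\text{ on }(s,1]\\
4&\bar\alpha\text{ on }(\lambda,1]&&\\
5&&\bar\beta\text{ on }(1-\lambda,1]&
\end{array}$$
The $\zeta$-positions of families 2 and 3 are chosen to be disjoint. Each bit of family 1 or 3 is written in two places, and the two lists of positions are matched in increasing order. This is possible, after discarding $O(1)$ positions, because
$$\bar\alpha\lambda=(\beta-\theta)s,\qquad\bar\beta(1-\lambda-s)=(\theta-\eta)(1-s).$$
If a bit of family 3 has position $n_q$ in $q$ and position $n_\zeta$ in $\zeta$, then
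\begin{equation}\label{lag}
-O(1)\le n_\zeta-n_q\le\lambda N+O(1).
\end{equation}
Let $c>0$ be small. Let $p_l,q_l,\zeta_l$ be $c$ times the numbers written by family $l$, and set
$$p=p_1+p_4,\qquad\sigma=q_3+q_5,\qquad q=q_1+\sigma,\qquad\zeta=\sqrt c+\zeta_2+\zeta_3.$$

\emph{The incidences.} Choose coordinates $x=(p,z)$ and $y=(q,w)$, centered at the given point, in which $\phi_z\phi_w\ne0$. Near the origin, both $(p,q,z)$ and $(p,q,w)$ are coordinates on $\Sigma=\{\phi=t\}$. Call a curve in $\Sigma$ \emph{horizontal} if $\phi_p\,dp+\phi_z\,dz=0$ along it, or equivalently $\phi_q\,dq+\phi_w\,dw=0$. Along such a curve,
\begin{equation}\label{horizontal}
|dx|\lesssim|dp|,\qquad|dy|\lesssim|dq|.
\end{equation}
The condition has the form $dz=f(p,q,z)\,dp$ with $f\in C^1$. Differentiating $\phi_p+f\phi_z=0$ along $\Sigma$ with $x$ fixed shows that $-\phi_zf_q$ is the value of $\omega$ on non-zero vectors of the two kernels. So $f_q\neq0$ by the Phong-Stein condition.

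The possible points $(p_1,q_1)$ lie on a polygonal line which is increasing in both coordinates. Given the bits, follow this line from $(0,0)$ to $(p_1,q_1)$, then increase $q$ by $\sigma$, and finally increase $p$ by $p_4$. Lift this path to the horizontal curve that starts at height $z=\zeta$. Its endpoint $(x,y)$ lies exactly on $\Sigma$. The last leg does not move $y$, and each of $p,q$ determines $(p_1,q_1)$. We can therefore write
$$x=(p,z(p,\zeta,\sigma)),\qquad y=(q,w(q,\zeta)),$$
where the arguments $\zeta$ and $\sigma$ may be any small real numbers. These functions have the following properties.

\begin{itemize}
\item[(A)] \emph{They are bi-Lipschitz in $\zeta$.} This is Gr\"onwall's inequality for $dz=f\,dp$.
\item[(B)] \emph{The function $z$ is Lipschitz in $p$, and $w$ is Lipschitz in $q$.} For $z$, the two endpoints are joined by a horizontal curve, obtained by retracing one path to the place where the paths separate and then following the other. The variation of $p$ along this curve is $|p-\tilde p|$ if $p_1=\tilde p_1$. Otherwise it is $|p_1-\tilde p_1|+p_4+\tilde p_4\lesssim|p-\tilde p|$. Now apply (\ref{horizontal}). The argument for $w$ is the same.
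\item[(C)] \emph{We have $|\partial_\sigma z|\sim p_4$.} Along the last leg, $\partial_\sigma z$ starts at $0$ and solves $\frac d{dp}\partial_\sigma z=f_q+f_z\,\partial_\sigma z$.
\end{itemize}

\emph{Regularity.} By (A) and (B),
$$|y-\tilde y|\sim|q-\tilde q|+|\zeta-\tilde\zeta|\sim c2^{-n},$$
where $n$ is the first position at which a digit of $q$ or $\zeta$ differs. By the table and (\ref{lag}), at most $\rho\beta\ell+O(1)$ bits make their first appearance in $(q,\zeta)$ within any $\ell$ consecutive positions. So the points $y$ form an upper $\rho\beta$-regular set.

For the points $x$, first take $q_5=0$. Since $p_4\lesssim c2^{-\lambda N}$, (\ref{lag}) gives $p_4|q_3-\tilde q_3|\lesssim c|\zeta-\tilde\zeta|$. For small $c$, properties (A), (B) and (C) now give $|x-\tilde x|\sim|p-\tilde p|+|\zeta-\tilde\zeta|$. These points therefore form an upper $\rho\alpha$-regular set with separation $\gtrsim c2^{-N}$. Letting $q_5$ vary replaces each point by a cluster of diameter $O(c^22^{-N})$. By (C), the cluster is bi-Lipschitz to the set of values of $p_4q_5$ with $p_4$ fixed, so it is upper $\rho\bar\beta$-regular. As $\bar\beta\le\alpha$, the set of all points $x$ is upper $\rho\alpha$-regular.

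\emph{Counting.} There are $\rho(\alpha+\lambda\bar\beta)N+O(1)$ bits. Different choices of bits give points $(x,y)\in\Sigma$ at distance $\gtrsim c2^{-N}$ from one another. Both $x$ and $y$ are at distance $\sim\sqrt c$ from the origin. To finish, take $c=4^{-n}$ and $N=n^2$ for all large $n$, and assemble the resulting sets.
\end{proof}

We now prove Theorem \ref{sharp}. Suppose first that $\alpha+\beta-1\ge\Gamma_{d-1}(\alpha,\beta)$. Since $\Gamma_{d-1}(\alpha,\beta)\ge\min(\alpha,\beta)$, we may assume by symmetry that $\alpha\ge1$. Near a suitable point, and after relabeling coordinates, the equation $\phi=t$ can be solved for $x_d$. Let $E$ be the product of a regular set $E'\subset\R^{d-1}$ of dimension $\alpha-1$ and an interval, and let $F$ be a regular set of dimension $\beta$. If $E'$ and $F$ lie close enough to that point, then $S$ projects onto $E'\times F$. Hence $\dM S\ge\alpha+\beta-1$.

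Now suppose that $\Gamma_{d-1}(\alpha,\beta)>\alpha+\beta-1$. Case (i) follows from Lemma \ref{planar} by enlargement. In case (ii), let the maximum in (\ref{Gamma}) be attained at $\tau\in[i,i+1]$, where $0\le i\le d-2$, and put $j=d-2-i$. Set
$$\alpha_1=\min(\alpha,i),\qquad\beta_1=\min(\beta,j),\qquad\alpha_0=\alpha-\alpha_1,\qquad\beta_0=\beta-\beta_1.$$
Our assumption gives $\alpha-1<\ell_\alpha(\tau)\le i+1$, so $\alpha_0<2$. Similarly $\beta_0<2$. We also have
$$\ell_\alpha(\tau)=\alpha_1+\ell_{\alpha_0}(\tau-i),\qquad\ell_\beta(d-1-\tau)=\beta_1+\ell_{\beta_0}(1-(\tau-i)),$$
and therefore $\Gamma_{d-1}(\alpha,\beta)\le\alpha_1+\beta_1+\Gamma_1(\alpha_0,\beta_0)$.

Let $E'',F''\subset\R^2$ be given by Lemma \ref{planar} for the exponents $\alpha_0,\beta_0$ and the function $x_d+y_d-x_{d-1}y_{d-1}$. Let $E'\subset\R^i$ and $F'\subset\R^j$ be Ahlfors-David regular of dimensions $\rho\alpha_1$ and $\rho\beta_1$, where a set of dimension zero is a point. Put
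$$E=E'\times\{0\}^j\times E'',\qquad F=\{0\}^i\times F'\times F''.$$
Then $\dA E\le\rho\alpha$ and $\dA F\le\rho\beta$. The first $d-2$ coordinates contribute nothing to $\phi$, so $S$ is the product of $E'\times F'$ and the planar level set. Thus $\dM S\ge\rho\,\Gamma_{d-1}(\alpha,\beta)$. Taking $\rho$ close to $1$ and enlarging $E$ and $F$ completes the proof. \qed

\subsection{The Euclidean distance in three dimensions}

It remains to prove Theorem \ref{unit}(c). Write $\alpha=1+\theta$ and assume that $\rho\alpha\ge1$. Let $p=(p_1,p_2)$, $q=(q_1,q_2)$, $\xi$ and $\zeta$ be $c$ times numbers with independent free digits, in positions of the following densities:
$$p_1,q_2:\ 1\text{ on }(\tfrac14,1];\qquad p_2,q_1:\ \theta\text{ on }(\tfrac34,1];\qquad\xi:\ 1\text{ on }(0,\tfrac14];\qquad\zeta:\ \theta\text{ on }(0,\tfrac34].$$
With $h(p)=1-\sqrt{1-|p|^2}$, put
$$x=\big(\xi+p_1,\ p_2,\ \sqrt c+\zeta+h(p)\big),\qquad y=\big(\xi+q_1,\ q_2,\ \sqrt c+\zeta+1-h(q)\big).$$
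Then
$$|x-y|^2-1=-2p\cdot q+2h(p)h(q)=O(c^22^{-N}).$$

The terms $h(p)$ and $h(q)$ are Lipschitz functions of the first two coordinates of $x$ and of $y$, respectively. For each of $x$ and $y$, the densities add up to $\alpha$ at every position. So the points $x$, and likewise the points $y$, form an upper $\rho\alpha$-regular set with separation $\gtrsim c2^{-N}$.

Replace each $x$ by a vertical segment of length $Cc^22^{-N}$ centered at $x$. This preserves upper regularity, because $\rho\alpha\ge1$. If $C$ is large, every choice of digits now yields a pair at distance exactly $1$, and these pairs have separation $\gtrsim c2^{-N}$. There are $\rho(\frac74+\frac{5\theta}4)N+O(1)$ digits. Take $c=4^{-n}$ and $N=n^2$, and assemble the sets around $(0,0,0)$ and $(0,0,1)$. After enlargement we obtain an Ahlfors-David regular set of dimension $\alpha$ whose unit distance pairs have upper Minkowski dimension at least $\rho(\frac{5\alpha}4+\frac12)$. Letting $\rho\to1$ finishes the proof. \qed

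\end{document}
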